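\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\M{{\mathcal M}}
\def\Mb{\overline{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cA{{\mathcal A}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\cK{{\mathcal K}}
\def\Cb{\overline{C}}
\def\Lk{\Lambda^{(k)}}
\def\cpt{c_{PT}^{(k)}}
\def\Ber{\mathsf{B}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Higher Prym-Tyurin classes and strata of $n$-differentials}
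\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Prym-Tyurin bundles live on a birational modification of the projectivized space of holomorphic $n$-differentials on stable curves of genus $g$. Korotkin, Sauvaget and Zograf computed the push-forwards of their first Chern classes to this space. We compute the push-forwards of all their Chern classes, for all $g,n\geq2$. The answer has two forms: a sum over strata of degenerate differentials with coefficients given by a product formula, and a sum of tautological classes over stable graphs. For at least half of the bundles, including the Prym bundle of quadratic differentials, the first sum has a single term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The space of $n$-differentials and its strata}

Fix $g,n\geq2$ and put $N=2n(g-1)$. We work over $\C$. Chow groups have rational coefficients, and projective bundles parametrize lines.

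For $b\geq2$ let $\Omega^{(b)}\to\Mb_g$ be the vector bundle with fiber $H^0(C,\omega_C^b)$, of rank $(2b-1)(g-1)$. Let
$$
\nu:P=\PP(\Omega^{(n)})\to\Mb_g,\qquad \dim P=2g-3+N.
$$
This is the space $P\overline{\mathfrak M}_g^{(n)}$ of \cite{KSZ}. We write $L$ for its tautological line bundle and put $\psi=c_1(L)$.

For a partition $\mu=(\mu_1,\dots,\mu_m)$ of $N$, the stratum $P[\mu]\subset P$ consists of the pairs $(C,w)$ with $C$ smooth and ${\rm div}\,w=\sum\mu_ix_i$ for distinct points $x_i$. Its components have dimension $2g-3+m$, except for those formed by $n$th powers of holomorphic $1$-forms, which have dimension $2g-2+m$ \cite{Sch}.

Throughout the paper we fix $1\leq k\leq n-1$ and put
$$
j=n-k,\qquad a_i=\frac{k\mu_i}{n}.
$$

\begin{definition}
The partition $\mu$ is {\em small} if $a_i<1$ for all $i$.
\end{definition}

The partition $\mathbf 1=(1,\dots,1)$ is always small. For every small partition we have
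\begin{equation}\label{many}
m>\sum a_i=k(2g-2)\geq2g-2.
\end{equation}

\subsection{Higher Prym-Tyurin classes}

The canonical covering of $(C,w)\in P[\mu]$ is the normalization of the curve $\{v^n=w\}\subset T^*C$. Its deck transformation $\sigma$ multiplies $v$ by $\rho=e^{2\pi\sqrt{-1}/n}$. Let $\overline{\rm Hur}$ be the space of admissible $\Z/n\Z$-coverings with the same local monodromies. The {\em Prym-Tyurin bundle} $\Lk\to\overline{\rm Hur}$ is the $\rho^k$-eigenbundle of $\sigma^*$ in the Hodge bundle of the covering curve.

Let $X[\mu]\subset P\times_{\Mb_g}\overline{\rm Hur}$ be the closure of the locus of differentials in $P[\mu]$ together with their canonical coverings, and let ${\rm diff}:X[\mu]\to P$ be the projection. We normalize the fundamental class of $X[\mu]$ so that it pushes forward to the class of the closure of $P[\mu]$.

\begin{definition}
The {\em total Prym-Tyurin class} of the stratum $P[\mu]$ is
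$$
\cpt[\mu]={\rm diff}_*\bigl(c(\Lk)\cap[X[\mu]]\bigr)\in A^*(P).
$$
For $\mu=\mathbf1$ we write simply $\cpt$.
\end{definition}

The degree one part of $\cpt$ is the Prym-Tyurin class $\lambda_{PT}^{(k)}$ of Korotkin, Sauvaget and Zograf. Their main theorem \cite{KSZ} expresses it, together with the class $\delta_{\rm deg}$ of the divisor of differentials with a multiple zero, in the standard basis of ${\rm Pic}(P)$. The case $n=2$ is due to Korotkin and Zograf \cite{KZ}. Analogous divisor formulas have since been found for Hitchin spectral covers \cite{KZH,Bas} and for meromorphic quadratic differentials \cite{KZM}.

In higher degrees the difficulty is that ${\rm diff}$ has large fibers, notably where $w$ vanishes on whole components of the curve. On $\overline{\rm Hur}$ itself the Chern character of $\Lk$ is given by Chiodo's formula \cite{Ch}. Intersection numbers on compactified strata can be computed recursively \cite{CMS}. Chiodo and Holmes \cite{CH} proved a closed formula for the powers of $\psi$ on the double ramification cycle. That cycle, however, has components besides the closure of the stratum, and their excess contributions have been determined only as far as the top power of $\psi$ detects them \cite{MP}. We are not aware of an earlier formula for $\cpt$ beyond degree one.

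\subsection{Classes supported on the strata}

Put $F=\nu^*\Omega^{(j+1)}$. For small $\mu$, consider the subbundle $F_\mu\subset F|_{P[\mu]}$ with fiber
\begin{equation}\label{Fmu}
H^0\Bigl(C,\omega_C^{j+1}\bigl(-\textstyle\sum(\mu_i-1)x_i\bigr)\Bigr).
\end{equation}
By \eqref{many} this line bundle has degree greater than $2g-2$. Hence the corank of $F_\mu$ is $N-m$, which is also the codimension of $P[\mu]$. The subbundle $F_\mu$ embeds $P[\mu]$ in a Grassmann bundle of $F$. Let $\widetilde P[\mu]$ be the closure of the image, to which $F_\mu$ extends as the universal subbundle.

\begin{definition}
We denote by $\delta_\mu^{(k)}\in A^*(P)$ the push-forward of
$c(F_\mu\otimes L^{-j/n})\cap[\widetilde P[\mu]]$.
Here the twist by $L^{-j/n}$ adds $-j\psi/n$ to each Chern root.
\end{definition}

Thus $\delta^{(k)}_{\mathbf1}=c(F\otimes L^{-j/n})$. In general $\delta^{(k)}_\mu$ is the class of the closure of $P[\mu]$ plus terms of higher degree.

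\subsection{Statement of the results}\label{results}

\begin{theorem}\label{thA}
For all $g,n\geq2$ and $1\leq k\leq n-1$, we have in $A^*(P)$
\begin{equation}\label{eqA}
\cpt=\sum_{\mu\ {\rm small}}\ \prod_i\frac1{\mu_i!}\Bigl(\frac{k\mu_i}{n}-1\Bigr)^{\mu_i-1}\cdot\delta_\mu^{(k)}.
\end{equation}
In particular, if $2k\geq n$, then
\begin{equation}\label{eqhalf}
\cpt=c\bigl(\nu^*\Omega^{(n-k+1)}\otimes L^{-(n-k)/n}\bigr).
\end{equation}
\end{theorem}

For $n=2$ this says that the total Chern class of the Prym bundle pushes forward to $c(\nu^*\Omega^{(2)}\otimes L^{-1/2})$. Theorem~\ref{thAgen} extends \eqref{eqA} to all small strata.

\begin{remark}
For $2k<n$ the degree one part of \eqref{eqA} reads
$$
\lambda_{PT}^{(k)}=c_1(\Omega^{(n-k+1)})-\frac{g-1}{n}(n-k)(2n-2k+1)\psi-\Bigl(\frac12-\frac kn\Bigr)\delta_{\rm deg}.
$$
This is the formula of \cite{KSZ}, except that the last term has the opposite sign in the arXiv version of that paper. The sign can be checked independently. Substitute $\delta_{\rm deg}=n(n+1)\kappa_1-2(g-1)(2n+1)\psi$, proved there. Then only the minus sign gives the equality $\lambda_{PT}^{(k)}=\lambda_{PT}^{(n-k)}$ required by Mumford's relation.
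\end{remark}

Our second formula involves only standard tautological classes. Fix a multiple $r$ of $n$ with $r>N+n$, for instance $r=2gn$. A {\em weighting} of a stable graph $\Gamma$ of genus $g$ with $m$ legs is a function $s$ from its half-edges to $\{0,\dots,r-1\}$ such that
\begin{itemize}
\item the $i$th leg has weight $\mu_i+n$;
\item $s(h)+s(h')\equiv0 \pmod r$ for each edge $(h,h')$;
\item the weights at a vertex $v$ of genus $g_v$ and valence $n_v$ add up to $n(2g_v-2+n_v)$ modulo $r$.
\end{itemize}
Let $\Ber_d$ be the Bernoulli polynomials and $\{\cdot\}$ the fractional part. For $d\geq1$ put
$$
\gamma_d(s)=\frac{(-1)^{d-1}}{d(d+1)}\Bigl(t^d\,\Ber_{d+1}\bigl(\tfrac sr\bigr)-\Ber_{d+1}\bigl(\{\tfrac{ks}{n}\}\bigr)\Bigr).
$$
Define classes $G_{\mu,l}\in A^*(\Mb_{g,m})$ by
\begin{multline}\label{graph}
\sum_{l\geq0}G_{\mu,l}\,t^l=\sum_{\Gamma,s}\frac{r^{2g-1-h^1(\Gamma)}}{|\Aut\Gamma|}\,\xi_{\Gamma*}\Biggl[\prod_ve^{-\sum_d\gamma_d(n)\kappa_d(v)}\prod_{i=1}^me^{\sum_d\gamma_d(\mu_i+n)\psi_i^d}\\
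\times\prod_{(h,h')}\frac{1-e^{\sum_d\gamma_d(s(h))(\psi_h^d-(-\psi_{h'})^d)}}{\psi_h+\psi_{h'}}\Biggr],
\end{multline}
where $\xi_\Gamma$ is the gluing map. Let ${\rm fgt}:\Mb_{g,m}\to\Mb_g$ forget the marked points, and let $\Aut\mu$ be the group permuting the equal parts of $\mu$.

\begin{theorem}\label{thB}
For every small $\mu$, and in particular for $\mu=\mathbf1$,
\begin{equation}\label{eqB}
\cpt[\mu]=\frac1{|\Aut\mu|}\sum_{\substack{i_1+i_2+i_3=N-g\\ i_1,i_2,i_3\geq0}}r^{i_3+1}(-\psi)^{i_1}\,\nu^*\Bigl(c_{i_2}(\Omega^{(n)})\cdot{\rm fgt}_*G_{\mu,g+i_3}\Bigr).
\end{equation}
All the classes $\cpt[\mu]$ and $\delta^{(k)}_\mu$ with $\mu$ small are polynomials in $\psi$ with coefficients in the tautological ring of $\Mb_g$.
\end{theorem}

Formula \eqref{eqB} holds for each $r$ as above: one does not pass to the constant term in $r$, and no boundary components have to be subtracted. Both theorems concern the Chern classes themselves. Since ${\rm diff}_*$ is not multiplicative, they do not give the push-forwards of arbitrary products of these classes.

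\subsection{Strategy of the proof}

As in \cite{KSZ}, multiplication by $v^j$ gives a morphism
$$
\Phi:\Lk\otimes T^j\to F,\qquad T^n=L.
$$
Where \cite{KSZ} uses the determinant of $\Phi$, we use the set of linear forms on $F$ that annihilate the image of $\Phi$.
\begin{itemize}
\item This set carries a class of dimension $\dim P$ which determines $\cpt$.
\item The set itself has dimension $\dim P$, and all its components of that dimension lie over small strata. It is therefore enough to find their multiplicities. These are integrals in genus zero, and they give Theorem~\ref{thA}.
\item The dimension bound remains true on a larger space, whose virtual class is computed by Chiodo's formula. The additional components then contribute nothing, which gives Theorem~\ref{thB}.
\end{itemize}

\begin{remark}
Encoding Chern classes by conic cycles is an idea from the theory of Chern-Mather classes \cite{Mac,Sab}, on which $\delta_\mu^{(k)}$ is modeled. The weights in Theorem~\ref{thAgen} are, up to sign, those in McMullen's formula for the complex hyperbolic volumes of $\M_{0,m}$ \cite{McM}. In genus zero, the behavior of Hodge eigenbundles under collisions of branch points was used by Bayer and Cadman \cite{BC}. Roots of large order are used here following \cite{JPPZ,CH}.
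\end{remark}

\noindent{\bf Plan of the paper.} Section~\ref{secroots} constructs the larger space and the morphism $\Phi$ on it. Section~\ref{seccyc} introduces the cycles and proves the dimension bound. Theorem~\ref{thA} is proved in Section~\ref{seccoll} and Theorem~\ref{thB} in Section~\ref{secgraph}.

\section{Space of roots of $n$-differentials}\label{secroots}

From now on $\mu$ is small and $r$ is as in Section~\ref{results}. For $B\subset\{1,\dots,m\}$ we put $\mu_B=\sum_{i\in B}\mu_i$ and $a_B=\sum_{i\in B}a_i$. A partition $\Pi$ of the set $\{1,\dots,m\}$ into blocks gives the partition $\mu_\Pi=(\mu_B)_{B\in\Pi}$ of $N$.

\subsection{The Prym-Tyurin bundle in terms of roots}

Let $\cR$ be the moduli stack of stable curves $(C,x_1,\dots,x_m)$, with stabilizers of order $r$ at the nodes, equipped with a line bundle $\cS$ and an isomorphism
$$
\cS^r\simeq\omega_C^n\bigl(-\textstyle\sum\mu_ix_i\bigr).
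$$
We recall its basic properties from \cite{Ch} and \cite[Section~1]{JPPZ}. It is smooth and proper. The map $\epsilon:\cR\to\Mb_{g,m}$ becomes \'etale once $\Mb_{g,m}$ is given an orbifold structure of order $r$ along each branch of its boundary. Each branch of a node has a weight $s\in\{0,\dots,r-1\}$: the $r$th power of a local section of $\cS$, viewed as a section of $\omega_C^n$, vanishes on this branch to an order congruent to $s$ modulo $r$. (Orders are always measured on the coarse curve.) These weights form a weighting of the dual graph.

The line bundle $\cN=\omega_C\otimes\cS^{-r/n}$ satisfies $\cN^n\simeq\cO(\sum\mu_ix_i)$. It therefore defines a family of admissible cyclic coverings over $\cR$ \cite{ACV}. Since $\lfloor j\mu_i/n\rfloor=\mu_i-1$, the usual decomposition of the differentials on a cyclic covering gives
\begin{equation}\label{defA}
\Lk=\pi_*\cA,\qquad \cA=\omega_C\otimes\cN^j\bigl(-\textstyle\sum(\mu_i-1)x_i\bigr)\simeq\omega_{\log}\otimes\cN^{-k},
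\end{equation}
where $\pi$ is the universal curve. The $n$th power of $\omega_C\otimes\cA^{-1}$ is $\cO(-\sum(n-k\mu_i)x_i)$, and $n-k\mu_i>0$. Hence
\begin{equation}\label{vanish}
H^0(C_1,\omega_C\otimes\cA^{-1}|_{C_1})=0
\end{equation}
for every connected subcurve $C_1\subset C$ containing a marked point. In particular $R^1\pi_*\cA=0$.

\subsection{Sections of the root}

Represent $R\pi_*\cS$ by a complex of vector bundles $V_0\to V_1$, so that $\rk V_1-\rk V_0=g-1$. Let $Z\subset\PP(V_0)$ be the zero locus of $\cO(-1)\to V_1$. It parametrizes points of $\cR$ together with a nonzero section $z$ of $\cS$, up to a scalar. The localized top Chern class of $V_1(1)$ is a class
$$
[Z]^{\rm vir}\in A_{2g-3+m}(Z).
$$
When defining morphisms on $Z$ we use its reduced structure. Put $T=\cO(-r/n)$. We write $\Cb$ for the stable curve obtained from $C$ by forgetting the marked points and the orbifold structure.

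\begin{lemma}\label{descent}
The section $z$ vanishes on all components contracted by $C\to\Cb$. The formulas $w=z^r$ and $\Phi(q\otimes z^{rj/n})=qz^{rj/n}$ define a proper morphism $p:Z\to P$ with $p^*L=T^n$, and a morphism $\Phi:\Lk\otimes T^j\to p^*F$.
\end{lemma}

\begin{proof}
By a rational tail we mean a connected subcurve of genus $0$ meeting the rest of $C$ in one node. Suppose that it carries the points $x_i$, $i\in B$. The weight of the outer branch of its node is congruent to $\mu_B+n$, and hence equal to it because $r>N+n$. On this branch $w$ thus vanishes to order at least $\mu_B+n$ as a section of $\omega_C^n$, that is, to order at least $\mu_B$ as an $n$-differential.

A contracted component is rational. All but at most two of its special points are marked points or points where rational tails are attached. On such a component $w$ has at most two poles, each of order at most $n$, and at least one zero. A nonzero $n$-differential on $\PP^1$ has degree $-2n$, so $w$ vanishes there. It follows that $w$ is a nonzero element of $H^0(\Cb,\omega^n_{\Cb})$.

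By \eqref{defA}, $qz^{rj/n}$ is a section of $\omega_C^{j+1}$. It vanishes on the contracted components. On the outer branch of the node of a tail it vanishes to order at least $j(\mu_B+n)/n>j$, so it is regular there as a $(j+1)$-differential. Thus it belongs to $H^0(\Cb,\omega_{\Cb}^{j+1})$.

These pointwise statements suffice. Indeed, locally on $Z$ the pull-back of $\Omega^{(b)}$ is a subbundle of the vector bundle $\pi_*\omega_C^b(H)$, for a sufficiently ample relative divisor $H$. Over a reduced base, a section lying in a subbundle at every point is a section of that subbundle. Finally, $p$ is proper because $Z$ is.
\end{proof}

On a smooth curve, $\cS$ has a nonzero section exactly when it is trivial. So the part $Z^\circ$ of $Z$ over $\M_{g,m}$ is a gerbe of degree $1/r$ over the stratum $P[\mu]$ with labeled zeros. The covering defined by $\cN$ is there the canonical one. Let $X$ be the closure of $Z^\circ$ in $Z$. It maps onto $X[\mu]$, and the projection formula gives
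\begin{equation}\label{PTX}
|\Aut\mu|\;\cpt[\mu]=r\,p_*\bigl(c(\Lk)\cap[X]\bigr).
\end{equation}

\subsection{The image of $\Phi$}\label{secimage}

\begin{lemma}\label{imsmooth}
Consider a point of $Z$ with $\Cb$ smooth. Let $\Pi$ be the partition of the marked points according to their images $x_B\in\Cb$. Then ${\rm div}\,w=\sum_{B\in\Pi}\mu_Bx_B$ and
$$
{\rm Im}\,\Phi=H^0\Bigl(\Cb,\omega_{\Cb}^{j+1}\bigl(-\textstyle\sum_{B}(\mu_B-1-\lfloor a_B\rfloor)x_B\bigr)\Bigr).
$$
In particular, ${\rm Im}\,\Phi$ is the fiber of $F_{\mu_\Pi}$ if $\mu_\Pi$ is small.
\end{lemma}

\begin{proof}
We have seen that ${\rm ord}_{x_B}w\geq\mu_B$, and equality follows by comparing degrees. Let $Q$ be a meromorphic $(j+1)$-differential on $\Cb$. The quotient $Q/z^{rj/n}$ is a regular section of $\cA$ on the main component of $C$ if and only if $Q$ is regular away from the $x_B$ and the poles of $Q^n/w^j$ at the $x_B$ have order at most $n$. The latter condition means
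$$
{\rm ord}_{x_B}Q\geq\lceil j\mu_B/n\rceil-1=\mu_B-1-\lfloor a_B\rfloor.
$$
The obstruction to extending such a section over a tail $C_1$ lies in the Serre dual of the space \eqref{vanish}, which is zero.
\end{proof}

For singular curves a lower bound on the image will be enough. Given $(\Cb,w)\in P$, discard the components on which $w$ vanishes identically and normalize the remaining nodes at which $w$ vanishes. Call the resulting, possibly disconnected, curve $C'$. The pull-back of $\omega_{\Cb}$ to $C'$ is $\eta=\omega_{C'}(D_0)$, where $D_0$ is the sum of the smooth points of $C'$ lying over nodes. Let $D$ be the divisor of $w$ as a section of $\eta^n$. It lies in the smooth part of $C'$, and its support contains $D_0$. Put
$$
I_b(w)=H^0\bigl(C',\eta^b(-\lfloor jD/n\rfloor-D_0)\bigr).
$$
Extension by zero makes $I_b(w)$ a subspace of $H^0(\Cb,\omega_{\Cb}^b)$.

\begin{lemma}\label{imnodal}
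At every point of $Z$ above $(\Cb,w)$, the image of $\Phi$ contains $I_{j+1}(w)$.
\end{lemma}

\begin{proof}
Let $Q\in I_{j+1}(w)$. On the components where $z\not\equiv0$, put $q=Q/z^{rj/n}$. This is a meromorphic section of $\cA$ with $q^n=Q^n/w^j$.

At a smooth point of $\Cb$, the pole of the $n$-differential $q^n$ has order less than $n$. If the point is also smooth on $C$, the order of $q^n$ as a section of $\cA^n\supset\omega_C^n$ is thus greater than $-n$. It is divisible by $n$, so $q$ is regular. If a tail is attached at the point, $q^n$ vanishes as a section of $\omega_C^n$, so $q$ vanishes.

At a point of $D_0$ of multiplicity $s$ in $D$, the section $q^n$ has order at least $n(\lfloor js/n\rfloor+1)-js>0$, so $q$ vanishes again. Finally, by Lemma~\ref{descent}, a node of $C'$ is a node of $C$ at which $z\neq0$, and $q$ is regular there. Hence $q$ extends by zero to a section of $\cA$ on $C$, and this section maps to $Q$.
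\end{proof}

\subsection{Local structure over the small strata}\label{seclocal}

Let $U\subset P$ be the union of all small strata. It is open. In the $m$th fiber power of the universal curve over $\M_g$, let $Y$ be the locus of tuples $(C,x_1,\dots,x_m)$ such that $\sum\mu_ix_i$ is the divisor of a differential in $U$. It is the disjoint union of the loci $Y_\Pi$, with $\mu_\Pi$ small, on which the points coincide according to $\Pi$. The map $Y\to U$ is finite, and $Y_\Pi\to P[\mu_\Pi]$ has degree $|\Aut\mu_\Pi|$.

Locally, $Y$ is the zero locus of the section $\omega_C^n(-\sum\mu_ix_i)$ of the universal Jacobian. At $y\in Y_\Pi$ there are more than $2g-2$ distinct points $x_B$, by \eqref{many}, and no nonzero holomorphic $1$-form vanishes at all of them. Therefore the motions of the points $x_B$ already span the tangent space of the Jacobian. Hence $Y$ is smooth of dimension $2g-3+m$ and transverse to the diagonal defined by $\Pi$.

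For each block $B$ with $|B|\geq2$ choose $i_B\in B$, and choose a fiber coordinate $\zeta$ on a disk around $x_B$ with $\zeta(x_{i_B})=0$. Put $\zeta_i=\zeta(x_i)$ for $i\in B$. By transversality, near $y$ we have
$$
Y=Y_\Pi\times\prod_B\Sigma_B,
$$
where $\Sigma_B$ is a neighborhood of $0\in\C^{|B|-1}$ with coordinates $\zeta_i$, $i\neq i_B$.

Over $\M_g$, the space $\Mb_{g,m}$ is the Fulton-MacPherson compactification \cite{FM} of the configuration space. So the preimage $\widetilde Y\subset\Mb_{g,m}$ of $Y$ is locally $Y_\Pi\times\prod\widetilde\Sigma_B$. Here $\widetilde\Sigma_B$ is a neighborhood of the zero section in the bundle of tangent lines at $\infty$ over
$$
M_B=\Mb_{0,B\cup\{\infty\}}.
$$
The divisor $M_B\subset\widetilde\Sigma_B$ is the preimage of $0\in\Sigma_B$, and its normal bundle has class $-\psi_\infty$. We give $\widetilde Y$ and $\widetilde\Sigma_B$ the orbifold structure of order $r$ along each boundary divisor.

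\begin{lemma}\label{overU}
The classes $[Z]^{\rm vir}$ and $[X]$ agree on $p^{-1}(U)$. Moreover, $X\cap p^{-1}(U)$ is a gerbe of degree $1/r$ over $\widetilde Y$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{descent} and~\ref{imsmooth}, $p^{-1}(U)$ is the part of $Z$ lying over $\epsilon^{-1}(\widetilde Y)$. It maps injectively to $\cR$, since $z$ vanishes on the tails and has a prescribed divisor on the main component. So the complement of $Z^\circ$ in $p^{-1}(U)$ has dimension less than $2g-3+m$.

Over $\M_{g,m}$, the zero scheme defining $Z$ is the zero scheme of the section $\cS$ of the Jacobian. This section is transverse to zero because its $r$th multiple is. The first claim follows.

The components of $\epsilon^{-1}(\widetilde Y)$ on which $\cS$ is generically trivial form a smooth gerbe over $\widetilde Y$. The map from $X\cap p^{-1}(U)$ to this gerbe is finite and birational, hence an isomorphism.
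\end{proof}

\section{Cycles of annihilators}\label{seccyc}

\subsection{From cycles to Chern classes}

Let $\varpi:\PP=\PP(F^\vee\oplus\cO)\to P$ be the projective completion of $F^\vee$, and put $h=c_1(\cO_\PP(1))$. Consider a proper map $p:W\to P$, a class $\beta\in A_d(W)$, and a morphism of vector bundles $\Phi:E\to p^*F$ such that
\begin{equation}\label{balance}
\rk F-\rk E=\dim P-d\geq0.
\end{equation}
On $W\times_P\PP$, the composition $\cO_\PP(-1)\to F^\vee\to E^\vee$ is a section of $E^\vee(1)$. Its zero locus has fibers $\PP(({\rm Im}\,\Phi)^\perp\oplus\C)$ over $W$. Apply its localized top Chern class \cite[Section~14.1]{Ful} to the pull-back of $\beta$, and push the result forward to $\PP$. We obtain a class
$$
\Cyc(\beta,\Phi)
$$
of dimension $\dim P$, defined in the Chow group of the image of the zero locus.

\begin{lemma}\label{theta}
There is a linear map $\Theta:A_*(\PP)\to A_*(P)$ such that, for all data as above,
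$$
\Theta\bigl(\Cyc(\beta,\Phi)\bigr)=p_*\bigl(c(E^\vee\otimes L^{j/n})\cap\beta\bigr).
$$
\end{lemma}

\begin{proof}
Put $u=1+j\psi/n$ and $e(x)=\sum_ic_i(E^\vee)x^{\rk E-i}$. Then $e(h)$ is the top Chern class of $E^\vee(1)$, and $e(u)=c(E^\vee\otimes L^{j/n})$. The quotient $(e(u)-e(h))/(u-h)$ is a polynomial in $h$ of degree less than $\rk F$, so its push-forward along the fibers of $\PP$ is zero. Therefore
$$
\varpi_*\frac{\Cyc(\beta,\Phi)}{u-h}=p_*\bigl(e(u)\cap\beta\bigr)\cdot\varpi_*\frac{1}{u-h}.
$$
The last factor has constant term $1$ and does not depend on the data. Dividing by it defines $\Theta$.
\end{proof}

Condition \eqref{balance} holds in the following two cases, with both sides equal to $N-m$.
\begin{itemize}
\item $W=Z$, $E=\Lk\otimes T^j$ and $\beta\in A_{2g-3+m}(Z)$. Then $\Theta$ gives $p_*(c(\Lambda^{(k)\vee})\cap\beta)$.
\item $W=\widetilde P[\mu]$, $\beta$ is its fundamental class, and $\Phi$ is the inclusion of $F_\mu$. The zero scheme is then a projective subbundle, so the cycle is the fundamental class of
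$$
K_\mu=\text{the closure in $\PP$ of }\ \PP(F_\mu^\perp\oplus\cO)|_{P[\mu]}.
$$
\end{itemize}

\subsection{The dimension bound}

Let $\cK\subset\PP$ be the image of the zero locus for $W=Z$.

\begin{proposition}\label{bound}
The part of $\cK$ over $U$ is contained in the union of the $K_{\mu_\Pi}$ with $\mu_\Pi$ small. The part of $\cK$ over $P\setminus U$ has dimension less than $\dim P$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{imsmooth}. For the second we treat smooth and singular curves separately.

{\em Smooth curves.} Suppose that $\Pi$ has $l$ blocks and that $\mu_\Pi$ is not small, so that $\sum\lfloor a_B\rfloor\geq1$. By Lemma~\ref{imsmooth}, the fibers of $\cK$ over $P[\mu_\Pi]$ have dimension at most $N-l-\sum\lfloor a_B\rfloor$. Over a component of dimension $2g-3+l$, the total dimension is therefore less than $\dim P$. A component of dimension $2g-2+l$ exists only if $n$ divides all the $\mu_B$. In that case $\sum\lfloor a_B\rfloor=k(2g-2)\geq2$, and the conclusion is the same.

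{\em Singular curves.} These form a divisor in $\Mb_g$. So it suffices to show that the part of $\cK$ over one fixed stable curve $\Cb$ has dimension at most $\rk\Omega^{(n)}-1$. We use the notation of Section~\ref{secimage}.

Divide $H^0(\Cb,\omega_{\Cb}^n)\setminus\{0\}$ into finitely many smooth irreducible locally closed cones $S$. We choose them so that the curve $C'$, the multiplicities of $D$ at the points of $D_0$, and the multiplicities of its other points are constant along each $S$. A tangent vector to $S$ at $w$ vanishes on the discarded components. At a point of multiplicity $s$ in $D$, it vanishes to order at least $s$ if the point lies in $D_0$, and to order at least $s-1$ otherwise. Since $\lfloor js/n\rfloor\leq s-1$, it lies in $I_n(w)$. Thus
\begin{equation}\label{b1}
\dim S\leq\dim I_n(w).
\end{equation}

Next we claim that
\begin{equation}\label{b2}
\dim I_n(w)-\dim I_{j+1}(w)\leq(k-1)(2g-2)=\rk\Omega^{(n)}-\rk F.
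\end{equation}
For $k=1$ the two spaces coincide. For $k\geq2$ write $I_n(w)=H^0(\omega_{C'}\otimes\eta')$ with $\eta'=\eta^{n-1}(-\lfloor jD/n\rfloor)$. On each irreducible component of $C'$ we have $\deg\eta'\geq(k-1)\deg\eta>0$. Hence $H^1(\omega_{C'}\otimes\eta')=0$, and $\dim I_n(w)=\chi(\omega_{C'}\otimes\eta')$. On the other hand,
$$
\dim I_{j+1}(w)\geq\chi(\omega_{C'}\otimes\eta'\otimes\eta^{1-k})=\dim I_n(w)-(k-1)\deg\eta.
$$
As $\deg\eta\leq2g-2$, this proves \eqref{b2}.

Together, \eqref{b1} and \eqref{b2} give $\dim S+\codim I_{j+1}(w)\leq\rk\Omega^{(n)}$ for all $w\in S$. By Lemma~\ref{imnodal}, the fiber of $\cK$ over $(\Cb,w)$ has dimension at most $\codim I_{j+1}(w)$. So the part of $\cK$ over the projectivization of $S$ has dimension at most $\rk\Omega^{(n)}-1$.
\end{proof}

\section{Colliding zeros and the sum over strata}\label{seccoll}

We prove the following extension of Theorem~\ref{thA}.

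\begin{theorem}\label{thAgen}
For every small $\mu$,
$$
|\Aut\mu|\;\cpt[\mu]=\sum_\Pi|\Aut\mu_\Pi|\prod_{B\in\Pi}(a_B-1)^{|B|-1}\cdot\delta^{(k)}_{\mu_\Pi},
$$
where $\Pi$ runs over the partitions of $\{1,\dots,m\}$ with $a_B<1$ for all blocks $B$.
\end{theorem}

\subsection{Splitting of $\Phi$ near a collision}

We work near a point $y\in Y_\Pi$, in the notation of Section~\ref{seclocal}. In this subsection and the next, $B$ denotes a block with $|B|\geq2$. A local generator $w$ of $L$ trivializes both $T$ and the gerbe of Lemma~\ref{overU}. We may thus regard $\Phi$ as a morphism $\Lk\to F$ on the orbifold $\widetilde Y$.

Formula \eqref{Fmu} defines a subbundle $F_\mu\subset F$ on the whole of $Y$. The morphism $\Phi$ takes values in it, since it does so on a dense set. Put
$$
\theta_B=\prod_{i\in B}(\zeta-\zeta_i)^{a_i-1}\,d\zeta,
$$
and let $J_B$ be the space of polynomials in $\zeta$ of degree at most $|B|-2$. For $Q\in F_\mu$, on the disk around $x_B$ we have $Q/w^{j/n}=f_B\theta_B$ with $f_B$ holomorphic. Let $R_B(Q)\in J_B$ be the remainder of $f_B$ on division by $\prod_{i\in B,\,i\neq i_B}(\zeta-\zeta_i)$.

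At $y$, the kernel of $(R_B):F_\mu\to\bigoplus J_B$ is the fiber of $F_{\mu_\Pi}$, which has codimension $\sum(|B|-1)$. So this map is surjective near $y$, and we choose a splitting
$$
F_\mu=F'\oplus\bigoplus_BJ_B,
$$
where $F'$ is its kernel.

Over $\widetilde\Sigma_B$, consider the projective line with coordinate $\zeta$, marked at the $\zeta_i$ and at $\infty$, with rational tails inserted where the $\zeta_i$ collide. Extracting the $n$th root of $\prod_{i\in B}(\zeta-\zeta_i)^{\mu_i}$ gives a family of admissible coverings. Let $\Lambda_B$ be the $\rho^k$-eigenbundle of its Hodge bundle.

Since $0<a_B<1$, the form $R\theta_B$, with $R$ a polynomial, is holomorphic above $\infty$ exactly when $\deg R\leq|B|-2$. So restriction to the covering of the $\zeta$-line defines a morphism
$$
\Phi_B:\Lambda_B\to J_B,
$$
which is an isomorphism where the $\zeta_i$ are distinct.

\begin{lemma}\label{split}
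There is an isomorphism $\Lk\simeq F'\oplus\bigoplus\Lambda_B$ under which $\Phi={\rm id}\oplus\bigoplus\Phi_B$.
\end{lemma}

\begin{proof}
We work in an orbifold chart of $\widetilde Y$. The morphism $\Phi$ identifies $\Lk$ with the subsheaf of those $Q\in F_\mu$ for which $Q/w^{j/n}$ is a regular section of the relative dualizing sheaf of the coverings. Likewise, $\Phi_B$ identifies $\Lambda_B$ with the subsheaf of those $R$ for which $R\theta_B$ is regular. Outside the disks both conditions hold automatically. Over the disk around $x_B$ the two families of coverings coincide, since both are the normalization of the same family of pointed disks in the same cyclic covering.

The difference $(f_B-R_B(Q))\theta_B$ is a holomorphic multiple of
$$
\prod_{i\in B}(\zeta-\zeta_i)^{a_i}\cdot\frac{d\zeta}{\zeta}.
$$
The product is bounded, hence holomorphic on the normal total space of the coverings, and it vanishes above the marked points. The form $d\zeta/\zeta$ is logarithmic, so as a section of the relative dualizing sheaf it has only simple poles above $x_{i_B}$. The difference is therefore always regular. Consequently $Q\in\Lk$ if and only if $R_B(Q)\in\Lambda_B$ for all $B$.
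\end{proof}

\subsection{The multiplicity of a collision}

The morphism $\Phi_B$ gives a section of $\Lambda_B^\vee$ on $\widetilde\Sigma_B\times J_B^\vee$. Push its localized top Chern class forward to $\Sigma_B\times J_B^\vee$.

\begin{lemma}\label{mult}
The resulting cycle contains $\{0\}\times J_B^\vee$ with multiplicity $(1-a_B)^{|B|-1}$.
\end{lemma}

\begin{proof}
Contracting unstable rational components does not change the Hodge bundle. So we may describe $\Lambda_B$ on the stable curves parametrized by $M_B$. Locally on $M_B$, choose an affine coordinate $\zeta'$ on the component containing $\infty$, vanishing at the image of $x_{i_B}$. Then $\zeta=\tau\zeta'$ and $\zeta_i=\tau\zeta'_i$, where $\tau$ is a fiber coordinate of $\widetilde\Sigma_B\to M_B$.

A local section of $\Lambda_B$ has the form $q=R'(\zeta')\prod(\zeta'-\zeta'_i)^{a_i-1}d\zeta'$, where $R'$ is a polynomial of degree at most $|B|-2$ with holomorphic coefficients. Let $\ell(q)$ be its coefficient in degree $|B|-2$. Changing the coordinate gives
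\begin{equation}\label{asym}
\Phi_B(q)=\tau^{|B|-1-a_B}R'(\zeta/\tau)=\tau^{1-a_B}\bigl(\ell(q)\,\zeta^{|B|-2}+O(\tau)\bigr).
\end{equation}

The linear form $\ell$ is nonzero on every fiber of $\Lambda_B$. Indeed, by stability the $\zeta'_i$ take $l\geq2$ distinct values $y_1,\dots,y_l$. Let $b_1,\dots,b_l>0$ be the corresponding sums of the $a_i$. The form
$$
(\zeta')^{l-2}\prod_{c=1}^l(\zeta'-y_c)^{b_c-1}\,d\zeta'
$$
is holomorphic on the covering of the component containing $\infty$. It extends by zero to the other components, and $\ell$ takes the value $1$ on it.

Now let $\phi\in J_B^\vee$ satisfy $\phi(\zeta^{|B|-2})\neq0$. By \eqref{asym}, near $M_B\times\{\phi\}$ our section is $\tau^{1-a_B}$ times a nowhere vanishing one. It therefore lies in a line subbundle of $\Lambda_B^\vee$, where its divisor is $(1-a_B)M_B$. This subbundle has class $-(1-a_B)\psi_\infty$ on $M_B$. The localized top Chern class is the product of this divisor with the top Chern class of the quotient bundle. So the multiplicity equals
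\begin{equation}\label{integral}
(1-a_B)\int_{M_B}\frac{c(\Lambda_B^\vee)}{1-(1-a_B)\psi_\infty}.
\end{equation}

Let $\Lambda'_B$ be the eigenbundle for the conjugate eigenvalue. On a smooth covering, its elements are forms $R\prod(\zeta-\zeta_i)^{-a_i}d\zeta$ with $R$ a polynomial. Since $a_B<1$, no nonzero such form is holomorphic above $\infty$. Thus $\Lambda_B'=0$. Mumford's relation for eigenbundles \cite{BGP} states that $c(\Lambda_B^\vee)\,c(\Lambda'_B)=1$ in rational cohomology, so $c(\Lambda_B^\vee)=1$. As $\int_{M_B}\psi_\infty^{|B|-2}=1$, the number \eqref{integral} is $(1-a_B)^{|B|-1}$.
\end{proof}

\subsection{Proof of Theorems~\ref{thAgen} and~\ref{thA}}

We claim that
\begin{equation}\label{cycid}
r\Cyc([X],\Phi)=\sum_\Pi|\Aut\mu_\Pi|\prod_{B\in\Pi}(1-a_B)^{|B|-1}\,[K_{\mu_\Pi}].
\end{equation}
By Proposition~\ref{bound}, the left side is a combination of components of the $K_{\mu_\Pi}$, and the coefficients can be computed over $U$.

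There we first push forward to $Y\times_P\PP$; the factor $r$ cancels the degree of the gerbe. By Lemma~\ref{imsmooth}, the resulting cycle is supported on the bundles $\PP(F_{\mu_\Pi}^\perp\oplus\cO)$ over the loci $Y_\Pi$. We compute its multiplicities in the affine chart $F^\vee$ near a point of $Y_\Pi$. By Lemma~\ref{split}, the cycle is there the exterior product of $Y_\Pi\times(F/F_\mu)^\vee$, of the origin in the dual of $F'$, and of the cycles of Lemma~\ref{mult}. Hence the bundle over $Y_\Pi$ has multiplicity $\prod_B(1-a_B)^{|B|-1}$. Pushing forward along $Y_\Pi\to P[\mu_\Pi]$ gives \eqref{cycid}.

Apply $\Theta$ to \eqref{cycid}, and multiply the part of codimension $d$ by $(-1)^{d-(N-m)}$. By \eqref{PTX}, the left side becomes $|\Aut\mu|\,\cpt[\mu]$. The stratum $P[\mu_\Pi]$ has codimension $N-m+\sum(|B|-1)$, so $[K_{\mu_\Pi}]$ becomes $(-1)^{\sum(|B|-1)}\delta^{(k)}_{\mu_\Pi}$. This proves Theorem~\ref{thAgen}.

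For the principal stratum, the number of partitions of $\{1,\dots,N\}$ with block sizes $\mu$ is $N!/(|\Aut\mu|\prod\mu_i!)$. Dividing by $N!$ gives \eqref{eqA}. If $2k\geq n$, the only small partition is $\mathbf1$, and we get \eqref{eqhalf}. \qed

\subsection{The classes $\delta^{(k)}_\mu$ over smooth curves}

Over $\M_g$ the terms of \eqref{eqA} are given by a formula of de Jonqui\`eres type. Its leading term is the known class of a stratum over smooth curves; see \cite{GT,Raj}.

Write a small partition as $\mu=(\mu_1,\dots,\mu_l,1,\dots,1)$ with $\mu_1,\dots,\mu_l\geq2$. Let ${\rm pr}$ be the projection from the $l$th fiber power of the universal curve over $\nu^{-1}(\M_g)$. Let $\omega_i$ be the cotangent classes and $D_{i'i}$ the diagonals on this fiber power.

\begin{proposition}
On $\nu^{-1}(\M_g)$, the class $\delta_\mu^{(k)}$ equals
$$
\frac{c(F\otimes L^{-j/n})}{|\Aut(\mu_1,\dots,\mu_l)|}\ {\rm pr}_*\prod_{i=1}^l
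\frac{\prod_{b=0}^{\mu_i-1}\bigl((n+b)\omega_i-\psi-\sum_{i'<i}\mu_{i'}D_{i'i}\bigr)}
{\prod_{b=1}^{\mu_i-1}\bigl(1+(j+b)\omega_i-\frac jn\psi-\sum_{i'<i}(\mu_{i'}-1)D_{i'i}\bigr)}.
$$
\end{proposition}

\begin{proof}
The product of the numerators is the top Chern class of the bundle with fiber $L^{-1}\otimes H^0(\omega_C^n|_{\sum_{i\leq l}\mu_ix_i})$. The differential $w$ gives a section of this bundle, whose zero locus $W$ is finite over $\nu^{-1}(\M_g)$.

Over $P[\mu]$ the section is transverse. Indeed, by \eqref{many} the sections of $\omega_C^n$ have arbitrary restrictions to $\sum(\mu_i-1)x_i$, and moving $x_i$ changes the remaining Taylor coefficient. The degree of $W$ over $P[\mu]$ is $|\Aut(\mu_1,\dots,\mu_l)|$. The rest of $W$ lies over strata obtained by merging zeros. These have smaller dimension: since $m\geq3$ and all $\mu_i<n$, a single merging cannot produce an $n$th power. So the numerators give $[W]$.

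Formula \eqref{Fmu} defines a subbundle $F_\mu$ on all of $W$, and hence a map $W\to\widetilde P[\mu]$. The product of the denominators is $c((F/F_\mu)\otimes L^{-j/n})$. The claim now follows from the projection formula.
\end{proof}

\section{The sum over stable graphs}\label{secgraph}

\subsection{Passing to the virtual class}

\begin{proposition}\label{virt}
We have $p_*\bigl(c(\Lk)\cap[X]\bigr)=p_*\bigl(c(\Lk)\cap[Z]^{\rm vir}\bigr)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{overU}, the difference $[Z]^{\rm vir}-[X]$ comes from a class $\beta$ of dimension $2g-3+m$ on $Z\setminus p^{-1}(U)$. The class $\Cyc(\beta,\Phi)$ has dimension $\dim P$ and is supported on the part of $\cK$ over $P\setminus U$. It vanishes by Proposition~\ref{bound}. Lemma~\ref{theta} then gives $p_*(c_d(\Lk)\cap\beta)=0$ for every $d$.
\end{proof}

On $Z$ we have $-p^*\psi=r\,c_1(\cO(1))$. Since $[Z]^{\rm vir}$ is the top Chern class of $V_1(1)$ on $\PP(V_0)$, the class $c_1(\cO(1))^i\cap[Z]^{\rm vir}$ pushes forward to $c_{g+i}(-R\pi_*\cS)$ on $\cR$. With \eqref{PTX} and Proposition~\ref{virt}, this gives, for all $i\geq0$,
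\begin{equation}\label{moments}
\nu_*\bigl((-\psi)^i\,\cpt[\mu]\bigr)=\frac{r^{i+1}}{|\Aut\mu|}\,{\rm fgt}_*\epsilon_*\bigl(c_{g+i}(-R\pi_*\cS)\,c(\Lk)\bigr).
\end{equation}

These push-forwards determine the class. The diagonal of $P\times_{\Mb_g}P$ is the top Chern class of $(\nu^*\Omega^{(n)}/L)\boxtimes L^{-1}$, a bundle of rank $N-g$. Hence every $\alpha\in A^*(P)$ satisfies
\begin{equation}\label{diag}
\alpha=\sum_{i_1+i_2+i_3=N-g}(-\psi)^{i_1}\,\nu^*\Bigl(c_{i_2}(\Omega^{(n)})\cdot\nu_*\bigl((-\psi)^{i_3}\alpha\bigr)\Bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{thB}}

Chiodo's formula \cite{Ch} states that the universal $r$th root $\mathcal L$ of $\omega_{\log}^{b}(-\sum b_ix_i)$ satisfies, for $d\geq1$,
\begin{multline*}
(d+1)!\,\ch_d(R\pi_*\mathcal L)=\Ber_{d+1}\bigl(\tfrac br\bigr)\kappa_d-\sum_i\Ber_{d+1}\bigl(\tfrac{b_i}r\bigr)\psi_i^d\\
+\frac r2\sum_{s=0}^{r-1}\Ber_{d+1}\bigl(\tfrac sr\bigr)\,\iota_{s*}\frac{\psi_h^d-(-\psi_{h'})^d}{\psi_h+\psi_{h'}}.
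\end{multline*}
Here $\iota_s$ is the map from the stack of nodes with a chosen branch $h$ of weight $s$.

We apply this to $\cS$, with $b=n$ and $b_i=\mu_i+n$. We also apply it to $\cA$, which by \eqref{defA} is an $r$th root with $b=r$ and $b_i=ra_i$. The map from $\cR$ to the corresponding space of roots is \'etale, so the formula for $\cA$ pulls back to $\cR$. At a branch where $\cS$ has weight $s$, the bundle $\cA\simeq\omega_{\log}\otimes\omega_C^{-k}\otimes\cS^{rk/n}$ has weight $r\{ks/n\}$. Moreover $a_i=\{k(\mu_i+n)/n\}$ and $\Ber_{d+1}(1)=\Ber_{d+1}(0)$.

Using $c=\exp\sum_d(-1)^{d-1}(d-1)!\ch_d$ and $R\pi_*\cA=\Lk$, we obtain
\begin{multline*}
\sum_lt^l\,c_l(-R\pi_*\cS)\,c(\Lk)=\exp\sum_{d\geq1}\Bigl(-\gamma_d(n)\kappa_d+\sum_i\gamma_d(\mu_i+n)\psi_i^d\\
-\frac r2\sum_s\gamma_d(s)\,\iota_{s*}\frac{\psi_h^d-(-\psi_{h'})^d}{\psi_h+\psi_{h'}}\Bigr).
\end{multline*}
The push-forward of such an exponential under $\epsilon$ is computed in \cite[Section~1]{JPPZ}. That computation uses only the intersection rule for the boundary strata of $\cR$, their degrees over $\Mb_{g,m}$, and the symmetry $\gamma_d(s')=(-1)^{d+1}\gamma_d(s)$ for $s+s'\equiv0\pmod r$, which holds here. The result is the right side of \eqref{graph}. Thus
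$$
\epsilon_*\bigl(c_l(-R\pi_*\cS)\,c(\Lk)\bigr)=G_{\mu,l},
$$
and \eqref{eqB} follows from \eqref{moments} and \eqref{diag}.

The Chern classes of $\Omega^{(n)}$ are tautological, by Chiodo's formula with $r=1$, and ${\rm fgt}_*$ preserves tautological classes. So $\cpt[\mu]$ is a polynomial in $\psi$ with tautological coefficients. By Theorem~\ref{thAgen}, the difference $\cpt[\mu]-\delta_\mu^{(k)}$ is a combination of the classes $\delta^{(k)}_{\mu'}$ for small partitions $\mu'$ with fewer parts. Induction on the number of parts gives the same conclusion for $\delta_\mu^{(k)}$. \qed

\end{document}
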